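\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Correct Exponent for the\\ Gotsman-Linial Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\textrm{sgn}}
\newcommand{\Inf}{\textrm{Inf}}
\newcommand{\as}{\mathbb{AS}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\section{Introduction}

A Boolean function $f:\{-1,1\}^n\rightarrow\{-1,1\}$ is a degree-$d$ \emph{polynomial threshold function} if it is the sign of a real polynomial of degree at most $d$. Its \emph{average sensitivity} $\as(f)$ is the expected number of coordinates of a uniformly random input whose negation changes the value of $f$. Gotsman and Linial \cite{gl} proposed an exact value for the largest average sensitivity of such a function. The asymptotic form of their conjecture is that $\as(f)=O(d\sqrt n)$. Kane \cite{kane} was the first to obtain the predicted exponent of $n$ for every fixed degree.

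\begin{thm}[Kane]\label{kaneThm}
Every degree-$d$ polynomial threshold function $f$ in $n>1$ variables satisfies
$$
\as(f) \leq \sqrt{n}(\log(n))^{O(d\log(d))}2^{O(d^2\log(d))}.
$$
\end{thm}

The purpose of this paper is to give a short, elementary and self-contained proof of Theorem \ref{kaneThm}. The argument yields the following stronger bound.

\begin{thm}\label{mainThm}
Every degree-$d$ polynomial threshold function $f$ in $n\geq 1$ variables satisfies
$$
\as(f) \leq 6d^3\sqrt{n}\,(1+\ln(n))^2.
$$
\end{thm}

\subsection{Previous Work}

The first sublinear bounds for all fixed degrees, of the form $O_d(n^{1-1/O(d)})$, are due to Harsha, Klivans and Meka \cite{hkm} and to Diakonikolas, Raghavendra, Servedio and Tan \cite{drst}. Kane's proof of Theorem \ref{kaneThm} is a recursion on the dimension that relies on hypercontractivity, Gaussian anticoncentration, an invariance principle and a regularity lemma. The exact form of the conjecture was later disproved in \cite{chapman} and \cite{kmw}.

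In 2026, OpenAI \cite{openai} proved the asymptotic form, with the bound $\as(f)\leq 8d\sqrt n$. That bound is stronger than Theorem \ref{mainThm}, and its proof is the simplest earlier route to Theorem \ref{kaneThm} that we know of. It builds a degree operator from the orthogonal polynomials for the weight $|p|$, where $f=\sgn(p)$. It bounds the commutators of this operator with the coordinates in two norms, and uses these bounds to recover the edges of the cube from the operator's entries. It then shows that certain blocks of multiplication by $f$ times parity vanish, and concludes with an inequality for one-sided couplings.

The work closest to ours is Grebennikov's note \cite{greb}, which presents an argument that he attributes to GPT-6 Pro. It shows by a rank computation that a rational function of degree $d$ that is bounded by $1$ on the cube has total influence $O(d\sqrt n)$. This is Lemma \ref{rationalLem} below. We include the full proof, and the credit for both statement and proof belongs to \cite{greb}. The note applies the estimate to zero sets of polynomials, and remarks that it does not seem strong enough to imply the Gotsman-Linial Conjecture.

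Our contribution is the passage from rational functions to threshold functions in Section \ref{mainSec}, which costs a factor of $O(d^2\log^2(n))$. It consists of an identity for the weighted mean of two numbers and two applications of Cauchy-Schwarz. The resulting proof uses none of the tools of \cite{kane} or the steps of \cite{openai} listed above.

\subsection{Overview of our Technique}

Write $f=\sgn(p)$. We borrow from \cite{kane} the idea of comparing $p$ with its derivatives on random subcubes. Restrict $p$ to a random $k$-dimensional subcube, scale the restriction to have $L^2$ norm $1$, and let $a_k$ be the expected influence of a random free coordinate. A sensitive edge forces a large influence when $k=1$, so $\as(f)\leq 2na_1$. On the other hand, the influences on any subcube add up to at most $d$, so $a_k\leq d/k$. It is therefore enough to show that $a_k$ cannot decrease quickly.

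The main observation is that the sum of the $k$ influences is a \emph{single} rational function of the fixed coordinates, with degree at most $2d$ and values in $[0,d]$, however large $k$ is. By Lemma \ref{rationalLem}, it typically changes little when one fixed coordinate is negated, and so also when that coordinate is set free. This change is shared among $k$ influences, which gives $\sqrt{a_k}\leq\sqrt{a_{k+1}}+O(d^{3/2}n^{-1/4}/k)$ for $k<n/2$. Summing over $k$ finishes the proof.

Section \ref{backgroundSec} fixes notation and proves the bound for rational functions. Section \ref{mainSec} proves Theorems \ref{mainThm} and \ref{kaneThm}.

\section{Background and Notation}\label{backgroundSec}

\subsection{Notation}

Functions are real-valued and defined on $\{-1,1\}^n$, which carries the uniform measure. We write $x^i$ for the point $x$ with coordinate $i$ negated, and $t_+$ for $\max(t,0)$. We take $\sgn(0)=1$, and $\log$ denotes the logarithm to base $2$.

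The monomials $\chi_S(x)=\prod_{i\in S}x_i$, for $S\subseteq[n]=\{1,\ldots,n\}$, form an orthonormal basis and satisfy $\chi_S\chi_R=\chi_{S\triangle R}$. We write $g=\sum_S\hat g(S)\chi_S$. For $B\subseteq[n]$, we let $\E_B[g]$ be the function obtained by averaging $g$ over the coordinates in $B$ with the others held fixed. This operation deletes the monomials that meet $B$, so it does not increase the degree.

\subsection{Sensitivity and Influence}

\begin{defn}
For a function $g$ and a coordinate $i$, let
$$
D_ig(x)=\frac{g(x)-g(x^i)}{2}, \qquad \Inf_i(g)=\E[(D_ig)^2].
$$
\end{defn}

For Boolean $f$ we have $\as(f)=\sum_i\Inf_i(f)$. Since $D_i$ keeps exactly the monomials that contain $x_i$, Parseval's identity gives
\begin{equation}\label{infEqn}
\sum_{i=1}^n\Inf_i(g)=\sum_{S}|S|\,\hat g(S)^2.
\end{equation}
In particular, this sum is at most $d\,\E[g^2]$ when $g$ has degree at most $d$.

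\subsection{Rational Functions}

\begin{lem}[see \cite{greb}]\label{rationalLem}
Let $g$ and $h$ be polynomials of degree at most $r$ in $n\geq 1$ variables, with $h$ nowhere zero on the cube. If $u=g/h$ satisfies $|u|\leq M$ on the cube, then
$$
\sum_{i=1}^n\Inf_i(u)\leq 4rM^2\sqrt n.
$$
\end{lem}
\begin{proof}
Let $V_k$ be the span of the $\chi_S$ with $|S|\leq k$, so that $V_k=\{0\}$ for $k<0$. For $0\leq k\leq n$, let $H_k:V_k\rightarrow V_k^\perp$ send $q$ to the orthogonal projection of $uq$ onto $V_k^\perp$. The singular values of $H_k$ are at most $M$. Its kernel contains $hV_{k-r}$, because both $hV_{k-r}$ and $uhV_{k-r}=gV_{k-r}$ lie in $V_k$. Multiplication by $h$ is injective, so $H_k$ has rank at most $\dim V_k-\dim V_{k-r}$.

The sum of the squared entries of a matrix equals the sum of its squared singular values. Since $u\chi_S=\sum_R\hat u(R)\chi_{S\triangle R}$, this gives
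$$
\sum_{S,R\,:\ |S|\leq k<|S\triangle R|}\hat u(R)^2\ \leq\ M^2\cdot\#\{S: k-r<|S|\leq k\}.
$$
Now sum over $k$ and divide by $2^n$. On the right, each $S$ is counted at most $r$ times. On the left, each pair $(S,R)$ is counted $(|S\triangle R|-|S|)_+$ times. For uniformly random $S$, the difference $|S\triangle R|-|S|=|R\setminus S|-|R\cap S|$ is distributed as $Z_{|R|}$, where $Z_m$ is a sum of $m$ independent uniform signs. Therefore
$$
\sum_R\hat u(R)^2\,\E[(Z_{|R|})_+]\leq rM^2.
$$
We have $\E[Z_m^2]=m$ and $\E[Z_m^4]\leq 3m^2$, so H\"older's inequality $\E[Z_m^2]^3\leq\E[|Z_m|]^2\,\E[Z_m^4]$ gives $\E[|Z_m|]\geq\sqrt{m/3}$. By symmetry, $\E[(Z_m)_+]\geq\sqrt{m/12}\geq m/(4\sqrt n)$ for $0\leq m\leq n$. The lemma now follows from Equation \eqref{infEqn}.
\end{proof}

\section{Proof of the Main Theorem}\label{mainSec}

Fix $f=\sgn(p)$, where $p$ has degree at most $d$. Constant functions have average sensitivity $0$, so we take $d\geq 1$. Adding a small enough positive constant to $p$ leaves $f$ unchanged and removes all zeros of $p$ on the cube. We therefore assume that $p$ has no such zeros.

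\subsection{Influences on a Subcube}

\begin{defn}
For $i\in B\subseteq[n]$, define the functions
$$
\alpha_{i,B}=\frac{\E_B[(D_ip)^2]}{\E_B[p^2]},\qquad s_B=\sum_{i\in B}\alpha_{i,B}.
$$
For $1\leq k\leq n$, let $a_k=\E[\alpha_{i,B}(x)]$, where $B$ is a uniformly random set of size $k$, $i$ is uniform in $B$, and $x$ is an independent uniform point of the cube. Equivalently, $ka_k=\E[s_B(x)]$.
\end{defn}

Fixing the coordinates outside $B$ turns $p$ into a polynomial of degree at most $d$ in the coordinates of $B$. Applying Equation \eqref{infEqn} to that polynomial shows that
\begin{equation}\label{upperEqn}
0\leq s_B\leq d,\qquad\textrm{and hence}\qquad a_k\leq d/k.
\end{equation}
When $B$ is a single coordinate, we have
$$
\alpha_{i,\{i\}}(x)=\frac{(p(x)-p(x^i))^2}{2(p(x)^2+p(x^i)^2)}.
$$
This is at least $1/2$ whenever $p(x)$ and $p(x^i)$ have opposite signs, and so
\begin{equation}\label{lowerEqn}
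\as(f)\leq 2na_1.
\end{equation}

\subsection{Freeing One Coordinate}

\begin{prop}\label{stepProp}
For $1\leq k<n$,
$$
\sqrt{a_k}\leq\sqrt{a_{k+1}}+\eta_k,\qquad\textrm{where}\qquad \eta_k=\frac{\sqrt{2d^3}}{k\,(n-k)^{1/4}}.
$$
\end{prop}
\begin{proof}
Choose $B$ uniformly among the sets of size $k$, choose $j$ uniformly outside $B$, and let $x$ be an independent uniform point. Put $C=B\cup\{j\}$. Then $C$ is a uniformly random set of size $k+1$ and $j$ is uniform in $C$. Hence
\begin{equation}\label{symEqn}
\E[\alpha_{j,C}(x)]=a_{k+1},\qquad \E\Big[\sum_{i\in B}\alpha_{i,C}(x)\Big]=(k+1)a_{k+1}-a_{k+1}=ka_{k+1}.
\end{equation}

Let $w,w'>0$ be the values of $\E_B[p^2]$ at $x$ and $x^j$, and let $s,s'$ be the values of $s_B$ at these points. An average over $C$ is the mean of the averages over $B$ at $x$ and at $x^j$. Therefore
$$
\sum_{i\in B}\alpha_{i,C}(x)=\frac{ws+w's'}{w+w'}=\frac{s+s'}{2}+\tau\cdot\frac{s-s'}{2},\qquad\textrm{where}\quad \tau=\frac{w-w'}{w+w'}.
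$$
Both $s$ and $s'$ have expectation $ka_k$. Taking expectations and using Equation \eqref{symEqn}, we obtain
\begin{equation}\label{driftEqn}
k(a_{k+1}-a_k)=\E[\tau\cdot D_js_B(x)].
\end{equation}
We bound the second moments of the two factors on the right.

For the first factor, define $\tilde p(y)=p(y^j)$. By Cauchy-Schwarz, with all averages evaluated at $x$,
$$
(w-w')^2=\big(\E_B[(p-\tilde p)(p+\tilde p)]\big)^2\leq 4\,\E_B[(D_jp)^2]\cdot 2(w+w').
$$
Since $(D_jp)^2$ does not depend on coordinate $j$, we may replace $\E_B$ by $\E_C$ on the right. Also $w+w'=2\E_C[p^2]$. Dividing by $(w+w')^2$ gives $\tau^2\leq 4\alpha_{j,C}(x)$, so by Equation \eqref{symEqn},
$$
\E[\tau^2]\leq 4a_{k+1}.
$$

For the second factor, fix $B$. The function $s_B-d/2$ is a ratio of polynomials of degree at most $2d$ in the $n-k$ coordinates outside $B$, and its denominator $\E_B[p^2]$ is positive on the cube. By Equation \eqref{upperEqn}, its absolute value is at most $d/2$. Lemma \ref{rationalLem} with $r=2d$ and $M=d/2$ gives $\sum_{j\notin B}\Inf_j(s_B)\leq 2d^3\sqrt{n-k}$. Averaging over $j$ and $B$,
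$$
\E[(D_js_B(x))^2]\leq\frac{2d^3}{\sqrt{n-k}}=(k\eta_k)^2.
$$

Applying Cauchy-Schwarz to Equation \eqref{driftEqn} now gives
$$
a_k\leq a_{k+1}+2\eta_k\sqrt{a_{k+1}}\leq\left(\sqrt{a_{k+1}}+\eta_k\right)^2,
$$
as claimed.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Let $m=\lceil n/2\rceil$. Then $a_m\leq 2d/n$ by Equation \eqref{upperEqn}, and $n-k\geq n/2$ for all $k<m$. By convexity of $1/t$,
$$
\sum_{k=1}^{m-1}\frac1k\leq\int_{1/2}^{m-1/2}\frac{dt}{t}=\ln(2m-1)\leq\ln(n).
$$
Summing Proposition \ref{stepProp} over $1\leq k<m$ gives
$$
\sqrt{a_1}\leq\sqrt{2d/n}+\sqrt{2d^3}\,(2/n)^{1/4}\ln(n)\leq\sqrt{2d^3}\,(2/n)^{1/4}(1+\ln(n)).
$$
By Equation \eqref{lowerEqn}, $\as(f)\leq 2na_1\leq 4\sqrt2\,d^3\sqrt n\,(1+\ln(n))^2$, and $4\sqrt 2<6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kaneThm}]
For $d,n\geq 2$ we have $1+\ln(n)\leq 2\log(n)$ and $24d^3\leq d^{2d^2}$. Theorem \ref{mainThm} therefore gives
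$$
\as(f)\leq 24d^3\sqrt n\,(\log(n))^2\leq\sqrt n\,(\log(n))^{d\log(d)}\,2^{2d^2\log(d)}.
$$
For $d=1$ the exponents in Theorem \ref{kaneThm} vanish, and read literally it asserts the classical bound $\as(f)\leq\sqrt n$. In this case $f$ is nondecreasing or nonincreasing in each coordinate, so $\Inf_i(f)=|\hat f(\{i\})|$. These $n$ numbers have squares summing to at most $1$, so their sum is at most $\sqrt n$.
\end{proof}

\section{Concluding Remarks}

The argument above does not recover the bound $O(d\sqrt n)$ of \cite{openai}, and it loses in two identifiable places. The extra factor $d^2$ arises because Lemma \ref{rationalLem} is applied to a function with values in $[0,d]$. The factor $\log^2(n)$ is the square of the harmonic sum in the last step. Any improvement of Proposition \ref{stepProp} by a factor $k^{-c}$ with $c>0$ would make that sum converge, and so would remove the logarithms.

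\end{document}
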